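\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{introthm}{Theorem}[section]
\newtheorem{introdef}[introthm]{Definition}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title[Transcendence of free boundary minimal surfaces]{Transcendence of free boundary minimal surfaces in the unit three-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the equatorial disk and the critical catenoid are the only free boundary minimal surfaces in $\BB^3$ with algebraic Weierstrass data, and the only ones with an algebraic boundary arc. In particular, no other example is part of a complete minimal surface of finite total curvature. This solves a problem posed by C. Toro.
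\end{abstract}

\maketitle

\section{Introduction}
\noindent Let $\BB^3\subset\RR^3$ be the closed unit ball. We determine which minimal surfaces meeting $\partial\BB^3$ orthogonally can be described by algebraic functions.

\begin{introdef}
Let $\Sigma$ be a compact connected surface with non-empty boundary and a conformal structure. A \emph{free boundary branched minimal immersion} is a non-constant, harmonic, weakly conformal map $X:\Sigma\to\RR^3$, smooth up to the boundary, such that $|X|=1$ and the conormal derivative of $X$ is parallel to $X$ along $\partial\Sigma$.
\end{introdef}

\noindent We orient $\Sigma$, passing to the double cover if necessary. If $X$ is not planar, its Enneper--Weierstrass representation is
\[
\Phi:=2\,\partial X=\Big(\tfrac12(1-g^2),\ \tfrac i2(1+g^2),\ g\Big)\,\eta ,
\]
where $g$ is the Gauss map and $\eta$ is a holomorphic one-form.

\begin{introdef}
The map $X$ has \emph{algebraic Weierstrass data} if it is planar, or if $g$ and $\eta/dg$ satisfy a non-trivial polynomial relation.
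\end{introdef}

\noindent Equivalently, $\Phi$ is the pull-back of a meromorphic form on a closed Riemann surface. By analytic continuation, the condition can be tested on any open subset of $\Sigma$. It holds for complete minimal surfaces of finite total curvature \cite{Os}, and for periodic minimal surfaces whose quotient by a group of translations has finite total curvature \cite{MR}. It therefore covers the surfaces of Enneper, Henneberg, Meeks, Costa, Scherk, Riemann and Schwarz.

The equatorial disk and the critical catenoid have algebraic data. J. Nitsche \cite{Ni} showed that the first is the only free boundary disk, and D. Parise and J. Zhu \cite{PZ} showed that the second is the only embedded annulus. Many other examples have been found by eigenvalue optimization \cite{FS} and min-max methods \cite{CFS}, and embedded ones exist in every orientable topological type \cite{KKMS}. These constructions give no formulas. On the other hand, the immersed annuli of I. Fern\'andez, L. Hauswirth and P. Mira \cite{FHM} come from explicit, but transcendental, Weierstrass data.

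C. Toro \cite{T1} proved that $\BB^3$ contains no free boundary minimal M\"obius band. In particular, none can be cut out of the complete M\"obius bands of Henneberg or Meeks. With the aim of finding non-orientable examples of other topological types, he later raised the following question \cite[Problem P]{T2}.

\medskip
\noindent\textbf{Open Problem.} \textit{Determine the free boundary minimal surfaces in $\BB^3$ that are pieces of complete minimal surfaces of finite total curvature.}
\medskip

\noindent In \cite{T2} he obtained obstructions involving the ends and the topology of the complete surface. We solve the problem with no assumption on topology, orientability, embeddedness or branch points.

\begin{introthm}\label{main}
For a free boundary branched minimal immersion $X:\Sigma\to\BB^3$, the following are equivalent:
\begin{itemize}
\item[(i)] some arc of $X(\partial\Sigma)$ lies on an algebraic curve;
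\item[(ii)] $X$ has algebraic Weierstrass data;
\item[(iii)] $X(\Sigma)$ is an equatorial disk or a critical catenoid.
\end{itemize}
\end{introthm}

\begin{introcor}\label{corP}
Let $M$ be a complete minimal surface in $\RR^3$ with finitely many branch points. Suppose that $M$, or its quotient by a group of translations, has finite total curvature. If $M$ contains a free boundary minimal surface of $\BB^3$, then $M$ is a plane or a catenoid. Moreover, equatorial disks are the only free boundary minimal surfaces in $\BB^3$ that lie on an algebraic surface.
\end{introcor}

\noindent The dimension matters: the critical M\"obius band in $\BB^4$ \cite{FS} is a piece of a complete minimal surface of finite total curvature.

The proof rests on an explicit reflection across the sphere. The boundary curve extends to a meromorphic solution $\gamma$ of a Riccati equation, and the reflected surface is $2\re\gamma-X$. If the data are algebraic, then $\gamma$ is an algebraic function. When $\gamma$ is single-valued, the residue theorem forces equality in the monotonicity formula, so the surface is flat. When it is not, iterated reflections close up and produce a polynomial Killing field, which an umbilical point forbids. This leaves annuli, which we treat by constructing a canonical logarithm of a monodromy matrix and counting its zeros.

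Several ingredients come from earlier work. Continuation across a free boundary by an ordinary differential equation goes back to H. Lewy \cite{Le}, and reflection across spheres has also been studied by J. Choe \cite{Ch}. Our linear system is that of the Bryant cousins of a minimal surface \cite{Br,UY}, and the reflection is a Darboux transformation of it, related to the Ribaucour transformations of \cite{CFT}. Obtaining a Killing field from a closed chain of Darboux transformations is in the spirit of \cite{BC}. Obtaining one from commuting monodromies follows N. Hitchin \cite{Hi}.

The theorem also applies to the overdetermined problem that describes homogeneous solutions of the one-phase free boundary problem in $\RR^3$.

\begin{introcor}\label{corO}
Let $U\subset\mathbb S^2$ be a smooth domain with non-empty boundary on which
\[
\Delta u+2u=0\ \text{ in }U,\qquad u=0\ \text{ and }\ |\nabla u|=1\ \text{ on }\partial U
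\]
has a solution. If an arc of $\partial U$ lies on an algebraic curve, then $U$ is a hemisphere or the Gauss image of a critical catenoid.
\end{introcor}

\noindent Section \ref{S2} introduces the reflection and proves the equivalence of (i) and (ii). Section \ref{S3} reduces the theorem to unbranched annuli. Section \ref{S4} treats annuli and completes the proof of Theorem \ref{main} and Corollary \ref{corP}. Corollary \ref{corO} is proved in Section \ref{S5}.

\section{Generalities about the reflection across the sphere}\label{S2}
\noindent Unless stated otherwise, $X:\Sigma\to\BB^3$ is a non-planar free boundary branched minimal immersion of an oriented surface. The dot denotes the complex bilinear product on $\CC^3$.

\subsection{The Weierstrass form along the boundary}
The map $X$ extends analytically to a slightly larger surface \cite{Le}, \cite[Section 2.8]{DHT}. Since $|X|^2$ is subharmonic, we have $|X|<1$ in the interior, and by Hopf's lemma the outer conormal derivative is a positive multiple of $X$. So there are no boundary branch points. If $s$ is arclength on the positively oriented boundary, then
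\begin{equation}\label{bdry}
\Phi=(X_s+iX)\,ds\qquad\text{along }\partial\Sigma .
\end{equation}
Writing $\Phi=f(t)\,dt$ in a local coordinate, we define the quartic differential
\[
\Q=(f'\cdot f')\,dt^4=(\eta\,dg)^2\not\equiv0 .
\]
It is four times the square of the Hopf differential. Along the boundary $X_{ss}=-X+\kappa N$, where $N$ is the unit normal, so $\Q=\kappa^2ds^4$ there. A \emph{flat coordinate} is a function $w$ with $dw^4=\Q$. The function $A=\Phi/dw$ then satisfies
\begin{equation}\label{null}
A\cdot A=0,\qquad A'\cdot A'=1 .
\end{equation}
In particular $A\cdot A''=-1$, so $A\ne0$ wherever it is holomorphic in $w$.

\subsection{Reflectors}
We identify $\CC^3$ with the traceless $2\times2$ matrices by means of the Pauli matrices. Thus $vv'=v\cdot v'+i\,v\times v'$, and the conjugate vector $\bar v$ is the adjoint matrix $v^*$. Put
\[
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
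\]
Let $\sigma$ be the antilinear automorphism of the matrix algebra given by conjugating the entries and then conjugating by $J$. On vectors it is $v^\sigma=-\bar v$.

To a meromorphic $\CC^3$-valued form $\Phi$ we associate the linear systems
\begin{equation}\label{lin}
d\psi=\tfrac\lambda2\,\Phi\,\psi,\qquad \psi\in\CC^2,\quad\lambda\in\CC .
\end{equation}
A point is \emph{apparent} for $\Phi$ if all solutions, for all $\lambda$, are meromorphic there with poles of order bounded independently of $\lambda$. Points where $\Phi$ is holomorphic are apparent.

A \emph{reflector} for $\Phi$ is a local meromorphic $\CC^3$-valued function $\gamma$ with
\begin{equation}\label{ric}
\gamma\cdot\gamma=1,\qquad d\gamma=\Phi-(\gamma\cdot\Phi)\gamma .
\end{equation}
We put $\Phi^\gamma=\gamma\Phi\gamma$, so that the differential equation reads $2\,d\gamma=\Phi-\Phi^\gamma$. A reflector is determined by its eigenlines $E_\pm(\gamma)=\ker(1\mp\gamma)$.

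\begin{lem}\label{darboux}
Let $\gamma$ be a reflector for $\Phi$.
\begin{itemize}
\item[(a)] Multiplication by $1-\lambda\gamma$ takes solutions of \eqref{lin} for $\Phi$ to solutions for $\Phi^\gamma$. Moreover, $-\gamma$ is a reflector for $\Phi^\gamma$, and it reflects $\Phi^\gamma$ back to $\Phi$.
\item[(b)] The reflector $\gamma$ continues meromorphically along every path of apparent points of $\Phi$, and these points are apparent for $\Phi^\gamma$.
\end{itemize}
\end{lem}

\begin{proof}
The first claim of (a) is the identity $-\lambda\,d\gamma+\frac\lambda2(1-\lambda\gamma)\Phi=\frac\lambda2\Phi^\gamma(1-\lambda\gamma)$, which follows by comparing powers of $\lambda$. The second follows from $\gamma^2=1$.

By (a), if $\psi$ solves \eqref{lin} with $\lambda=\pm1$ and $(1\mp\gamma)\psi$ vanishes at a regular point, then it vanishes identically. So $E_\pm(\gamma)$ are spanned by solutions, and they continue along with $\gamma$. For $\lambda\neq\pm1$ the matrix $1-\lambda\gamma$ is invertible, so the solutions for $\Phi^\gamma$ are meromorphic with uniformly bounded pole order. The monodromy and the Laurent coefficients of a normalized fundamental solution are continuous in $\lambda$, so the same holds for $\lambda=\pm1$.
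\end{proof}

\noindent Let $\Gamma_1,\dots,\Gamma_b$ be the components of $\partial\Sigma$, and let $\gamma_j$ be the holomorphic extension of $X|_{\Gamma_j}$ to a neighborhood of $\Gamma_j$. By \eqref{bdry}, $\gamma_j$ is a reflector, and
\begin{equation}\label{refl}
\gamma_j\cdot\Phi=i\,ds,\qquad \Phi^{\gamma_j}=-\overline\Phi\qquad\text{along }\Gamma_j .
\end{equation}

\subsection{Algebraic data}
If $X$ has algebraic Weierstrass data, let $M$ be the closed Riemann surface of the relation between $g$ and $\eta/dg$. There is a holomorphic map $\Sigma\to M$ under which $\Phi$ and $\Q$ are pulled back from $M$. We use the same letters for these differentials on $M$ and on its branched covers.

\begin{prop}\label{corr}
Suppose that $X$ has algebraic Weierstrass data. Then each $\gamma_j$ is a branch of a meromorphic function, again denoted $\gamma_j$, on a finite branched cover $C_j\to M$. This cover has an anti-holomorphic involution $\tau_j$ such that
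\begin{equation}\label{tau}
\overline{\gamma_j\circ\tau_j}=\gamma_j,\qquad \overline{\tau_j^*\Phi}=-\Phi^{\gamma_j},\qquad\overline{\tau_j^*\Q}=\Q .
\end{equation}
\end{prop}

\begin{proof}
Near a point of $\Gamma_j$ where $\Q\neq0$, choose a flat coordinate $w=x+iy$ with $\Sigma=\{y\geq0\}$. Put $B(w)=\overline{A(\bar w)}$. The induced metric is $e^{2u}|dw|^2$ with $e^{2u}=\frac12A(w)\cdot B(\bar w)$, and the Gauss equation is $u_{xx}+u_{yy}=e^{-2u}$. The boundary has geodesic curvature one, so $u_y=-e^u$ on $y=0$. The equation $u_y^2=e^{2u}$ at a point $w$ is equivalent to $\Theta(w,\bar w)=0$, where
\[
\Theta(w_1,w_2)=\big(A'(w_1)\cdot B(w_2)-A(w_1)\cdot B'(w_2)\big)^2+2\big(A(w_1)\cdot B(w_2)\big)^3 .
\]
If $\Theta$ vanished identically, then $e^{-u}=y+c(x)$ locally. The Gauss equation would give $1+c'^2-c''(y+c)=(y+c)^4$ for all small $y$, which is impossible.

Let $\widehat M\to M$ be a finite branched cover on which $dw$ is a meromorphic form. Then $\Theta$ is a non-zero rational function on the product of $\widehat M$ with its conjugate surface. Since $\Theta(w,w)=0$, the germs $\varphi(w)$ and $\overline{\varphi(\bar w)}$, with $\varphi$ meromorphic on $\widehat M$, generate a field of transcendence degree one. By \eqref{bdry}, we have $\gamma_j=(A-B)/(2i\rho)$ with $\rho^2=\frac12A\cdot B$. So adjoining the components of $\gamma_j$ gives a finite extension. Let $C_j$ be the Riemann surface of this field, and let $\tau_j$ be induced by $\varphi(w)\mapsto\overline{\varphi(\bar w)}$. The identities \eqref{ric} and \eqref{tau} hold for real $w$, hence on all of $C_j$.
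\end{proof}

\begin{cor}\label{equiv}
Conditions (i) and (ii) of Theorem \ref{main} are equivalent.
\end{cor}

\begin{proof}
Both conditions hold for planar maps, by the first paragraph of the proof of Theorem \ref{main} in Section \ref{submain}. For the others, (ii) implies (i) by Proposition \ref{corr}. If (i) holds on an arc of $\Gamma_j$, the components of $\gamma_j$ generate a field of transcendence degree one. Since $\Phi=d\gamma_j+i\gamma_j\sqrt{d\gamma_j\cdot d\gamma_j}$, both $g$ and $\eta/dg$ are algebraic over that field.
\end{proof}

\section{Reduction to annuli}\label{S3}

\subsection{Single-valued reflectors}
We first use the monotonicity formula on the reflected surface.

\begin{prop}\label{single}
There is no reflector $\gamma$ that is meromorphic on all of $\Sigma$ and equal to $X$ on all of $\partial\Sigma$.
\end{prop}

\begin{proof}
Suppose that $\gamma$ exists. Let $n$ be its number of poles, counted with multiplicity, and let $L$ be the length of $\partial\Sigma$. At a pole $t=0$ of order $m$, equation \eqref{ric} shows that $\gamma\cdot\Phi-m\,dt/t$ is holomorphic. By \eqref{refl} and the residue theorem,
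\[
L=-i\int_{\partial\Sigma}\gamma\cdot\Phi=2\pi n .
\]

Consider $\widetilde X=2\re\gamma-X$. Since $2\partial\widetilde X=-\Phi^\gamma$ is null, this is a branched minimal immersion away from the poles. We have $|\widetilde X|\geq1$, because $|\re\gamma|^2=1+|\im\gamma|^2$. Along the boundary $\widetilde X=X$, and by \eqref{refl} the outer conormal derivative of $\log|\widetilde X|$ is $-1$. At a pole of order $m$ the leading coefficient of $\gamma$ is a null vector. Hence $\log|\widetilde X|+m\log|t|$ has bounded gradient there. The divergence theorem gives
\[
\int_\Sigma\frac{2|\widetilde X^\perp|^2}{|\widetilde X|^4}\,d\widetilde A=\int_\Sigma\Delta\log|\widetilde X|\,d\widetilde A=2\pi n-L=0 ,
\]
where $d\widetilde A$ is the area element of $\widetilde X$. So $\widetilde X$ is part of a minimal cone in $\RR^3$, and therefore lies in a plane. That plane contains $X(\partial\Sigma)$, so $X$ is planar, a contradiction.
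\end{proof}

\subsection{Germs in a flat coordinate}
Let $Z$ be one of the surfaces $\Sigma$, $M$ or $C_j$, with $\Sigma$ slightly enlarged. A \emph{flat arc} in $Z$ is a holomorphic map $\phi$ from a disk around $t=0$ into $Z$ such that $\phi^*\Q=dw^4$, where $w=t^n$ for some $n\geq1$. Its \emph{germ} is $A=\phi^*\Phi/dw$, regarded as a convergent Puiseux series in $w$. Replacing $t$ by a power of $t$ does not change the germ, and after such a replacement a flat arc lifts through any prescribed sheet of a branched cover. Every germ satisfies \eqref{null}. We call a germ \emph{apparent} if it is meromorphic in $w$ and $w=0$ is an apparent point of $A\,dw$.

\begin{lem}\label{finite}
Only finitely many germs of $M$ are not apparent.
\end{lem}

\begin{proof}
Suppose that $\Q$ has order $m$ at a point. If $m\leq-4$, no flat arc is centered there. Otherwise $\Q=(d\zeta^{(m+4)/4})^4$ in a suitable local coordinate $\zeta$. The flat arcs centered at the point are then $\zeta=c\,w^{4/(m+4)}$ with $c^{m+4}=1$, so they give finitely many germs. Outside a finite set of points, $\Phi$ is holomorphic and $m=0$. At such points the germs are holomorphic in $w$.
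\end{proof}

\begin{lem}\label{killing}
Let $A$ be a germ of $\Sigma$. Suppose that $\xi=\sum_{m=0}^d\xi_m\lambda^m$ is a non-zero polynomial whose coefficients are $\CC^3$-valued Puiseux series, and that $\xi'=\frac\lambda2[A,\xi]$. Then $A$ is holomorphic in $w$.
\end{lem}

\begin{proof}
Assume $\xi_d\neq0$ and put $\xi_{-1}=0$. The equation says that $\xi_m'=iA\times\xi_{m-1}$ for $0\leq m\leq d$, and that $A\times\xi_d=0$. So $\xi_d=cA$ for a non-zero series $c$. By \eqref{null},
\[
c^2=\xi_d'\cdot\xi_d'=(A\cdot\xi_{d-1})^2 .
\]
The polynomial $\xi\cdot\xi$ is independent of $w$, and its coefficient of $\lambda^{2d-1}$ is $2c\,A\cdot\xi_{d-1}=\pm2c^2$. So $c$ is constant.

Since $\Phi$ is holomorphic on $\Sigma$, the series $A$ has order greater than $-1$. By induction on $m$, every $\xi_m$ has non-negative order. Thus $(\xi_0,\dots,\xi_d)$ is continuous at $w=0$ and solves the autonomous polynomial system $\xi_m'=\frac ic\,\xi_d\times\xi_{m-1}$. By uniqueness it agrees, for $w>0$, with the holomorphic solution having the same initial value. Hence $A=\xi_d/c$ is holomorphic.
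\end{proof}

\subsection{Iterated reflections}

\begin{thm}\label{noumb}
If $X$ has algebraic Weierstrass data, then every germ of $\Sigma$ is holomorphic in $w$.
\end{thm}

\begin{proof}
Suppose that a germ $A_0$ of $\Sigma$ is not holomorphic. Its order is greater than $-1$, so it is not meromorphic, and hence not apparent. It is also a germ of $M$.

\emph{Step 1: a graph.} Let $\mathcal V$ consist of the germs of $M$ and their images under $\sigma$, applied to the coefficients of the series. Each flat arc $\phi$ in some $C_j$ gives a pair $(A,\gamma)$, where $A$ is its germ and $\gamma=\gamma_j\circ\phi$. Let $\mathcal E$ consist of these pairs and their images under $\sigma$. For $(A,\gamma)\in\mathcal E$, we have $A\in\mathcal V$, and $\gamma$ is a reflector for $A\,dw$.

By \eqref{tau}, the arc $t\mapsto\tau_j\phi(\bar t)$ is flat, and its pair is the image of $(\gamma A\gamma,-\gamma)$ under $\sigma$. So $\mathcal E$ is closed under the reversal $(A,\gamma)\mapsto(\gamma A\gamma,-\gamma)$. By Lemma \ref{darboux}, $A$ is apparent if and only if $\gamma A\gamma$ is.

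\emph{Step 2: there are two ways to leave each vertex.} Consider the values of all the $\gamma_j$ on all sheets over a generic point of $M$. If they coincided, they would define one meromorphic reflector on $M$. Its pull-back to $\Sigma$ would equal $X$ on every $\Gamma_j$, contradicting Proposition \ref{single}. So one of the two eigenlines takes at least two values over a generic point. We assume that it is $E_+$. For $E_-$, use $\lambda=-1$ instead of $\lambda=1$ below.

By lifting flat arcs, we see that every germ $A$ of $M$ belongs to two pairs of $\mathcal E$ with different lines $E_+$. Applying $\sigma$, the same holds for every $A\in\mathcal V$.

\emph{Step 3: a closed walk.} Starting at $A_0$, choose inductively $(A_m,\delta_m)\in\mathcal E$ such that
\[
A_{m+1}=\delta_mA_m\delta_m,\qquad E_+(\delta_{m+1})\neq E_-(\delta_m).
\]
This is possible by Steps 1 and 2. No $A_m$ is apparent, so Lemma \ref{finite} gives $A_m=A_n$ for some $m<n$. Put
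\[
G=(1-\lambda\delta_{n-1})\cdots(1-\lambda\delta_m),\qquad P=(1-\lambda\delta_{m-1})\cdots(1-\lambda\delta_0),
\]
with $P=1$ if $m=0$. By Lemma \ref{darboux}, $G$ maps the solutions for $A_m$ to themselves, so $G'=\frac\lambda2[A_m,G]$.

At $\lambda=1$, the factor $1-\delta_l$ has kernel $E_+(\delta_l)$ and image $E_-(\delta_l)$. By our choices, $G$ has rank exactly one at $\lambda=1$. So its traceless part $G_0$ is non-zero. The matrix $P$ maps solutions for $A_0$ to solutions for $A_m$, and $\det P=(1-\lambda^2)^m$. Hence $\xi=\adj(P)\,G_0P$ is a non-zero traceless polynomial in $\lambda$ with $\xi'=\frac\lambda2[A_0,\xi]$. This contradicts Lemma \ref{killing}.
\end{proof}

\begin{cor}\label{reduce}
If $X$ has algebraic Weierstrass data, then it factors through an unbranched free boundary minimal immersion of an annulus with algebraic Weierstrass data.
\end{cor}

\begin{proof}
Near each point of $\Sigma$, Theorem \ref{noumb} gives $\int\Phi=F(w)$, where $F$ is holomorphic and $F'=A\neq0$. So $w$ is a single-valued holomorphic function there, and $X=\widehat X\circ w$ for a conformal minimal immersion $\widehat X$.

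Identify two points of $\Sigma$ when their germs $\widehat X$ agree up to multiplying $w$ by a power of $i$. By unique continuation, the quotient $\Sigma_0$ is a compact Riemann surface with boundary $\{|X|=1\}$, and the functions $w$ are coordinates on it. The map $X$ descends to an immersion of $\Sigma_0$ for which $\Q$ has no zeros. Since $\Q$ is real on the boundary, it extends without zeros to the double of $\Sigma_0$. So the double is a torus and $\Sigma_0$ is an annulus.
\end{proof}

\section{Free boundary minimal annuli}\label{S4}
\noindent In this section $\Sigma$ is an annulus and $X$ is unbranched. Algebraicity is not used before Section \ref{subalg}.

\subsection{The monodromy}
As in \cite{T1}, the maximum principle shows that $\Q$ has a constant coefficient in the cylindrical coordinate. We may therefore write
\[
\Sigma=\{w=x+iy:0\leq y\leq h\}/p\ZZ,\qquad \Q=dw^4,\qquad\Phi=A\,dw,
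\]
with $\Gamma_1=\{y=0\}$ and $\Gamma_2=\{y=h\}$. Let $\Psi(w,\lambda)$ be the fundamental solution of \eqref{lin} with $\Psi(0,\lambda)=1$. Put $T(\lambda)=\Psi(p,\lambda)$, so that $\Psi(w+p,\lambda)=\Psi(w,\lambda)T(\lambda)$. By Lemma \ref{darboux} and \eqref{refl}, the matrix
\begin{equation}\label{H}
H_j(\lambda)=\Psi(w,\bar\lambda)^*\,(1-\lambda X(w))\,\Psi(w,\lambda),\qquad w\in\Gamma_j,
\end{equation}
does not depend on $w$. It is entire in $\lambda$, and
\begin{equation}\label{Hprop}
H_j(\bar\lambda)^*=H_j(\lambda),\qquad\det H_j=1-\lambda^2,\qquad T(\bar\lambda)^*H_j(\lambda)T(\lambda)=H_j(\lambda).
\end{equation}
Consequently $S=H_1^{-1}H_2$ has determinant one, commutes with $T$, and has at most simple poles at $\lambda=\pm1$. Since $\Psi=1+\frac\lambda2\int_0^w\Phi+O(\lambda^2)$, both $H_j$ equal $1-\lambda X(0)+O(\lambda^2)$. Hence
\begin{equation}\label{S0}
S=1+O(\lambda^2)\qquad\text{as }\lambda\to0 .
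\end{equation}

We next turn \eqref{lin} into a Hill equation. The matrix $A$ is nilpotent and non-zero, so $A\psi=\det(a,\psi)\,a$ for a holomorphic vector $a(w)$, with $a(w+p)=\pm a(w)$. We have $A'a=-\det(a,a')a$, so \eqref{null} gives $\det(a,a')=\pm1$. Replacing $X$ by $-X$ if necessary, we assume $\det(a,a')=1$. Then $a''=Va$ for a $p$-periodic holomorphic function $V$. The solutions of \eqref{lin} are
\[
\psi=\varphi\,a'-\varphi'a,\qquad\text{where}\quad\varphi''=(V-k^2)\varphi,\quad k^2=\lambda/2 .
\]
The vector $Y=(\varphi,\varphi'/k)$ solves $Y'=(kJ+O(1/k))Y$. By Duhamel's formula, its transfer matrix along a segment from $w_1$ to $w_2$ on which $A$ is holomorphic is
\begin{equation}\label{wkb}
\exp\big(k(w_2-w_1)J\big)+O\big(|k|^{-1}e^{|\im k(w_2-w_1)|}\big)\qquad\text{as }k\to\infty .
\end{equation}

\begin{lem}\label{asym}
In the coordinates $Y$ at $w=0$, as $k\to\infty$,
\[
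T=\pm e^{pkJ}+O\big(|k|^{-1}e^{p|\im k|}\big),\qquad S=-e^{2ihkJ}+O\big(|k|^{-1}e^{2h|\re k|}\big).
\]
\end{lem}

\begin{proof}
The first formula is \eqref{wkb}. For the second, put $\rho=|X_x|$. By \eqref{bdry} we have $X=\pm(A-A^*)/(2i\rho)$, with the upper sign on $\Gamma_1$ and the lower sign on $\Gamma_2$. Also $Aa=0$, $Aa'=a$ and $|a|^2=2\rho$. Hence $a^*Xa=0$ and $a^*Xa'=\mp i$.

Let $\psi$ and $\tilde\psi$ be solutions for $k$ and $\bar k$, with coordinates $Y$ and $\widetilde Y$. The preceding identities give, on the boundary,
\[
\tilde\psi^*(1-\lambda X)\psi=\pm i\lambda k\;\widetilde Y^*\big(J+O(1/k)\big)Y .
\]
Evaluate $H_1$ at $w=0$ and $H_2$ at $w=ih$, and use \eqref{wkb} together with $(e^{ih\bar kJ})^*=e^{ihkJ}$. The minus sign in $S$ comes from the opposite signs on $\Gamma_1$ and $\Gamma_2$.
\end{proof}

\noindent Let $T_0$ and $S_0$ be the traceless parts of $T$ and $S$.

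\begin{lem}\label{poly}
There is a traceless matrix polynomial $\xi(\lambda)$ without zeros such that $T_0=r\xi$ for an entire function $r$. The polynomial $R=\xi\cdot\xi$ has odd degree. If $\deg R=1$, then $X(\Sigma)$ is a critical catenoid.
\end{lem}

\begin{proof}
The matrices $T_0$ and $S_0$ commute, so they are linearly dependent. Since $T_0\not\equiv0$, they span a line that depends holomorphically on $\lambda\in\CC$. In the coordinates $Y$ this line tends to $\CC J$ as $k\to\infty$. To see this, apply Lemma \ref{asym} to $T$ when $|\im k|\geq|\re k|$, and to $S$ otherwise.

In the coordinates $(\varphi,\varphi')$, the entries of a generator therefore satisfy $\xi_{11}/\xi_{12}=o(k)$ and $\xi_{21}/\xi_{12}=-k^2(1+o(1))$. These ratios are meromorphic functions of $\lambda$ with polynomial growth, so they are rational. Clearing denominators gives $\xi$, and $\deg R=2\deg\xi_{12}+1$.

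Suppose that $\deg R=1$. For real $w$, the same argument applies with base point $w$. It shows that $\Psi\xi\Psi^{-1}$ is a nowhere vanishing entire multiple of a polynomial. The multiple is constant because the determinant is $-R$. So the $(1,2)$ entry $\beta(w)\neq0$ of $\Psi\xi\Psi^{-1}$, in the coordinates $(\varphi,\varphi')$, is independent of $\lambda$. The Hill equation gives
\[
\beta'''=4(V-\lambda/2)\beta'+2V'\beta ,
\]
so $\beta'=0$ and $V'=0$.

By periodicity, $V=-c^2$ with $c>0$, and $A=A_+e^{2icw}+A_0+A_-e^{-2icw}$. By \eqref{null}, the vectors $A_\pm$ are null and orthogonal to $A_0$, and $A_0\cdot A_0=-2A_+\cdot A_-=-1/(4c^2)$. Since $X$ is periodic, $A_0$ is purely imaginary. These are the data of a catenoid on which the lines $y=\mathrm{const}$ are parallels. A piece of a catenoid that meets the unit sphere orthogonally along two parallels is the critical catenoid.
\end{proof}

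\noindent By \eqref{Hprop}, we have $H_1(\lambda)^{-1}\xi(\bar\lambda)^*H_1(\lambda)=c(\lambda)\xi(\lambda)$ for a rational function $c$ with no zeros or poles away from $\pm1$. Since $\overline{R(\bar\lambda)}=c^2R(\lambda)$, it has none at $\pm1$ either. So $c$ is a constant of modulus one, and we rescale $\xi$ to make $c=1$. Then $R$ has real coefficients. For real $\lambda\neq\pm1$, the matrix $\xi$ is self-adjoint for the Hermitian form $H_1$, and also for $H_2=H_1S$.

Let $v$ be an eigenvector of $\xi(\lambda)$, and write $Tv=\mu v$ and $Sv=\nu v$. For real $\lambda\neq\pm1$, the matrix $T$ is unitary and $S$ is self-adjoint for $H_1$. There are three cases.
\begin{itemize}
\item If $R(\lambda)>0$, then $v^*H_jv\neq0$, $|\mu|=1$, and $\nu=v^*H_2v/v^*H_1v$ is real.
\item If $R(\lambda)<0$, then both eigenlines are null for both forms, and $|\nu|=1$.
\item If $R(\lambda)=0$, then $\xi$ is nilpotent, $v$ is null for both forms, and $\mu,\nu\in\{1,-1\}$.
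\end{itemize}
We call the components of $\{\lambda\in\RR\setminus\{\pm1\}:R(\lambda)>0\}$ \emph{bands}. A band is \emph{negative} if $\nu<0$ on it. The interval $(-1,1)$ is a band, because $H_1$ is definite there. By Lemma \ref{asym}, all large positive $\lambda$ lie in a negative band, and $R<0$ for large negative $\lambda$.

\subsection{A logarithm of the monodromy}
Let $\Omega=\CC\setminus\{\lambda\in\RR:|\lambda|\geq1\}$. For $\lambda\in\Omega$, let $v$ be as above and put $\psi=\Psi v$. Since $|\psi^*X\psi|\leq|\psi|^2$, the number $\psi^*(1-\bar\lambda X)\psi$ never lies in $(-\infty,0]$. Its principal argument is $p$-periodic along $\Gamma_j$. We denote by $\alpha_j\in(-\pi,\pi)$ the mean value of this argument with respect to $x$.

\begin{prop}\label{log}
For $\lambda\in\Omega$, the number
\begin{equation}\label{Lambda}
\Lambda=\log|\nu|+i\Big(\frac{2h}p\log|\mu|+\alpha_1-\alpha_2\Big)
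\end{equation}
is a logarithm of $\nu$. The function $f=\Lambda^2$ depends only on $\lambda$ and is holomorphic on $\Omega$. It vanishes at the zeros of $R$ in $\Omega$, and it vanishes to order at least four at $\lambda=0$.
\end{prop}

\begin{proof}
Consider the holomorphic function
\[
D(w)=v^*H_1(\bar\lambda)\,\Psi(w,\bar\lambda)^{-1}\,\Psi(w,\lambda)\,v .
\]
By \eqref{Hprop}, we have $D(w+p)=|\mu|^2D(w)$. By \eqref{H} at the parameter $\bar\lambda$, and since $H_1(\bar\lambda)H_2(\bar\lambda)^{-1}=(S(\lambda)^{-1})^*$,
\[
D=\psi^*(1-\bar\lambda X)\psi\ \text{ on }\Gamma_1,\qquad D=\bar\nu^{-1}\psi^*(1-\bar\lambda X)\psi\ \text{ on }\Gamma_2 .
\]
So the periodic function $\widehat D=D\exp(-2w\log|\mu|/p)$ has winding number zero along both boundary circles. By the argument principle it has no zeros, and $\log\widehat D$ is holomorphic and periodic. The mean value of $\im\log\widehat D$ is then the same on $\Gamma_1$ and $\Gamma_2$. This says exactly that $\frac{2h}p\log|\mu|+\alpha_1-\alpha_2$ is an argument of $\bar\nu^{-1}$, hence of $\nu$.

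The number $\Lambda$ depends continuously on $\lambda$ and on the eigenline. The sum of its values on the two eigenlines is a continuous function $\Omega\to2\pi i\ZZ$. Both values are zero at $\lambda=0$, so the sum vanishes. Thus $f$ is well defined and continuous, and it is zero where the eigenlines coincide. It is holomorphic away from the zeros of $R$, hence on all of $\Omega$. The last claim follows from \eqref{S0}.
\end{proof}

\subsection{The zeros of the spectral polynomial}

\begin{thm}\label{zeros}
All zeros of $R$ are real and simple, and none lies in $[-1,1]$.
\end{thm}

\begin{proof}
Let $I$ be the closure of the union of the negative bands. Let $\Pi\subset\{1,-1\}$ be the set of poles of $\tr S$, and put $\Omega'=\CC\setminus(I\cup\Pi)$.

\emph{Step 1: boundary values.} We have $2\cosh\Lambda=\tr S$. So $f$ extends continuously from the upper half-plane to $\RR\setminus\Pi$, and $|f|\to\infty$ at $\Pi$. On $(-1,1)$ the number $\Lambda$ is real, so $f(\bar\lambda)=\overline{f(\lambda)}$.

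Let $\lambda$ tend from above to a point $\lambda_1$ of a band, with $|\lambda_1|>1$. Then $\psi^*(1-\bar\lambda X)\psi$ tends uniformly to $v^*H_jv$ on $\Gamma_j$, and its imaginary part is $(\im\lambda)\,\psi^*X\psi$. If $v^*H_jv>0$, then $\alpha_j\to0$. If $v^*H_jv<0$, then $\psi^*X\psi$ has the sign of $\lambda_1$, and $\alpha_j\to\pi\operatorname{sign}\lambda_1$. Hence $|\im\Lambda|=\pi$ on negative bands, and $\Lambda$ is real on the other bands. Where $R<0$, the number $\Lambda$ is purely imaginary.

By Schwarz reflection, $f$ is holomorphic on $\Omega'$. Its boundary values on $I\setminus\Pi$ avoid $[0,\infty)$.

\emph{Step 2: counting.} By Lemma \ref{asym} and \eqref{Lambda},
\begin{equation}\label{growth}
|\re\Lambda|=2h|\re k|+O(1),\qquad|\im\Lambda|=2h|\im k|+O(1)\qquad\text{as }\lambda\to\infty .
\end{equation}
So $|f|\to\infty$ at infinity, and $f:\Omega'\to\CC$ is proper over a neighborhood of $[0,\infty)$. The number $n$ of solutions of $f=c$, counted with multiplicity, is therefore the same for all $c\geq0$.

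For large $c$, the solutions are close to $\Pi$ or to infinity. They satisfy $\tr S=2\cosh\sqrt c$, and the poles of $\tr S$ are simple. So at most one lies near each point of $\Pi$.

No solution near infinity is real, since large positive $\lambda$ lie in $I$ and $f\leq0$ for large negative $\lambda$. For a solution in the upper half-plane, choose $k$ in the first quadrant. By \eqref{growth}, it lies in a half-strip where $\im k$ is bounded independently of $c$ and $\re k$ is large. On a slightly larger half-strip, the dominant eigenvalue of $S$ is $-e^{2hk}(1+o(1))$. So the corresponding $\Lambda$ satisfies $d\Lambda/dk\to2h$, and it is injective on the half-strip. Thus there is at most one such solution, it is simple, and the same holds in the lower half-plane.

It follows that $n\leq\#\Pi+2\leq4$. But $f$ vanishes to order at least four at the origin. Therefore
\begin{equation}\label{count}
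\Pi=\{1,-1\},\qquad\text{and $f$ has no zeros in $\Omega'\setminus\{0\}$.}
\end{equation}

\emph{Step 3: location of the zeros.} Since $R>0$ on $(-1,1)$, Proposition \ref{log} and \eqref{count} show that $R$ has no zeros in $\Omega$. At $\lambda=\pm1$, the matrix $(1-\lambda^2)S$ has zero determinant and non-zero trace, so it has distinct eigenvalues. It commutes with $\xi(\pm1)\neq0$, which is therefore not nilpotent. Hence $R(\pm1)\neq0$.

\emph{Step 4: simplicity.} Let $\lambda_1$ be a multiple zero of $R$, and put $\lambda=\lambda_1+i\varepsilon$ with $\varepsilon>0$. The eigenvalues of $\xi(\lambda)$ are $O(\varepsilon)$, and $\xi(\lambda_1)$ has rank one. So we can choose $v(\lambda)=v(\lambda_1)+O(\varepsilon)$. Since $v(\lambda_1)$ is null for $H_j(\lambda_1)$, we obtain, uniformly on a period of $\Gamma_j$,
\[
\re\psi^*(1-\bar\lambda X)\psi=O(\varepsilon),\qquad\im\psi^*(1-\bar\lambda X)\psi=\varepsilon\big(|\psi|^2/\lambda_1+O(\varepsilon)\big).
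\]
Thus $\alpha_1$ and $\alpha_2$ stay in one compact subinterval of $(0,\pi)$ or of $(-\pi,0)$. Since $|\mu|\to1$, we get $|\im\Lambda(\lambda_1)|<\pi$. But $\nu(\lambda_1)=\pm1$, so $\Lambda(\lambda_1)=0$. By Step 1, $\lambda_1\notin I$, and this contradicts \eqref{count}.
\end{proof}

\subsection{Annuli with algebraic data}\label{subalg}
We use a classical theorem of Briot and Bouquet (see the introduction of \cite{ELN}). It says that if a meromorphic function $g$ on $\CC$ and its derivative satisfy a non-trivial polynomial relation with constant coefficients, then $g$ is rational, a rational function of an exponential $e^{cw}$, or elliptic.

\begin{thm}\label{annuli}
If the annulus $X$ has algebraic Weierstrass data, then $X(\Sigma)$ is a critical catenoid.
\end{thm}

\begin{proof}
We first extend $A$ to the plane. Suppose that $A$ is meromorphic, with apparent poles, on a horizontal strip containing $\{0\leq y\leq h\}$. By Lemma \ref{darboux}, $\gamma_1$ is meromorphic on that strip. By \eqref{refl}, the formula $w\mapsto(\gamma_1A\gamma_1)(\bar w)^\sigma$ extends $A$ to the mirror image of the strip in $\Gamma_1$, again with apparent poles. The same holds for $\Gamma_2$. By iteration, $A$, $\gamma_1$, $g$ and $\Psi$ are meromorphic on $\CC$.

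Since $(\eta\,dg)^2=dw^4$, we have $\eta/dg=\pm1/g'^2$. So $A$ is a rational function of $g$ and $g'$, and these two functions satisfy a polynomial relation. As $g$ is non-constant and $p$-periodic, it is either rational in $z=e^{2\pi iw/p}$ or elliptic.

\emph{Case 1: $g$ is rational in $z$.} The squares of the components of $a$ are rational in $z$. So $V$ has a finite limit $V_\infty$ as $y\to+\infty$. Computing the monodromy on horizontal lines with $y\to+\infty$, we find
\[
\Delta:=\tfrac12\tr T=\pm\cos\big(p\sqrt{\lambda/2-V_\infty}\big).
\]
The function $\Delta^2-1=r^2R$ therefore has exactly one zero of odd order. By Theorem \ref{zeros}, $\deg R=1$, and Lemma \ref{poly} gives the conclusion.

\emph{Case 2: $g$ is elliptic.} By Proposition \ref{corr}, $\gamma_1$ is algebraic over a field of elliptic functions. Being meromorphic on $\CC$, it is elliptic for a sublattice. It is real on the real axis, so its period lattice is invariant under conjugation. Hence $A$ and $\gamma_1$ have a common period $i\omega$ with $\omega>0$.

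Define $W(\lambda)$ by $\Psi(w+i\omega,\lambda)=\Psi(w,\lambda)W(\lambda)$. This matrix is entire, has determinant one, commutes with $T$ and hence with $\xi$, and satisfies $W(0)=1$. By analytic continuation of \eqref{H},
\[
\Psi(\bar w,\bar\lambda)^*(1-\lambda\gamma_1(w))\Psi(w,\lambda)=H_1(\lambda)\qquad\text{for all }w .
\]
Replacing $w$ by $w+i\omega$ gives $W(\bar\lambda)^*H_1=H_1W(\lambda)$. So, just as for $S$, the eigenvalues of $W$ have modulus one on the set $K=\{\lambda\in\RR:R(\lambda)\leq0\}$.

By Theorem \ref{zeros}, the function $\sqrt R$ is single-valued on $\CC\setminus K$, and $0\notin K$. Let $e^{\beta(\lambda)}$ be the modulus of the eigenvalue of $W$ on the $\sqrt R$-eigenline of $\xi$. Then $\beta$ is harmonic on $\CC\setminus K$ and tends to zero on $K$. Applying \eqref{wkb} on a vertical segment that avoids the poles of $A$ gives
\[
|\beta|=\omega\,|\re k|+O(1).
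\]
For large $C$, the set $\{\lambda:|\re k|>C\}$ is connected and disjoint from $K$. Choose the sign of $\sqrt R$ so that $\beta>0$ on it. Then $\beta$ is bounded below on $\CC\setminus K$. The maximum principle, with infinity as the only exceptional boundary point, gives $\beta\geq0$. Hence $\beta>0$ everywhere on $\CC\setminus K$. But $W(0)=1$ gives $\beta(0)=0$. So Case 2 does not occur.
\end{proof}

\subsection{The Main Theorem}\label{submain}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $X$ is planar. By \eqref{bdry} its plane passes through the origin. Its image is open in the interior of the corresponding equatorial disk and is compact, so it is the whole disk. All three conditions hold in this case.

Suppose that $X$ is not planar. Conditions (i) and (ii) are equivalent by Corollary \ref{equiv}. Condition (ii) implies (iii) by Corollary \ref{reduce} and Theorem \ref{annuli}. Finally, (iii) implies (i), because the critical catenoid is bounded by circles.
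\end{proof}

\begin{proof}[Proof of Corollary \ref{corP}]
The Weierstrass form of $M$, or of the orientable cover of its quotient, extends meromorphically to a closed Riemann surface \cite{Os,MR}. So the free boundary piece satisfies (ii). It is therefore a disk or a critical catenoid, and $M$ is a plane or a catenoid by unique continuation.

Now suppose that $X(\Sigma)$ lies on an algebraic surface. By analyticity it lies on an irreducible one, which is not the unit sphere. Their intersection is an algebraic curve, so (i) holds. Since the catenoid is not algebraic, $X(\Sigma)$ is a disk.
\end{proof}

\section{Application to an overdetermined problem}\label{S5}
\noindent The correspondence between the problem in Corollary \ref{corO} and free boundary minimal surfaces is known; see \cite{NP} and \cite{So}, where annular domains are treated.

\begin{proof}[Proof of Corollary \ref{corO}]
For $n\in\overline U$, put $X(n)=\nabla u(n)+u(n)\,n$. Then $dX=\nabla^2u+u\,\mathrm{Id}$ is symmetric and traceless. If $X$ is constant, then $u$ is linear and $U$ is a hemisphere. Otherwise, $X$ is a branched minimal immersion with Gauss map $n$, and so it is not planar.

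On $\partial U$, the vector $X=\nabla u$ is a unit conormal of $U$. Differentiating $|\nabla u|^2=1$ along $\partial U$ shows that $dX(\nabla u)$ is parallel to $X$. So $X$ has free boundary in $\BB^3$. Its boundary is the spherical dual curve of $\partial U$, and the dual of an algebraic arc is algebraic. By Theorem \ref{main}, $X(\overline U)$ is a critical catenoid, and $\overline U$ is its Gauss image.
\end{proof}

\end{document}
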